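\documentclass[11pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremNN}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\pf{\noindent{\textit{Proof.} }}
\def\qed{\hfill{q.e.d.}\smallskip\smallskip}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Ch}{{\mathcal Ch}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\og}{{\overline g}}
\newcommand{\oM}{{\overline M}}

\begin{document}

\title[Cheeger constant and Yamabe type]{A short proof that the Cheeger
constant detects the Yamabe type of the conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a conformally compact manifold of dimension $n+1$ with
$\Ric_g\ge -ng$, whose scalar curvature tends to $-n(n+1)$ faster than the
square of a defining function. Hijazi, Montiel and Raulot showed that its
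Cheeger constant equals $n$ exactly when its conformal infinity has
non-negative Yamabe invariant. We give a short proof of this theorem, based on
the Gauss equation, the divergence theorem and the maximum principle on compact
domains. A single gradient estimate yields both the isoperimetric inequality
and the connectedness of the conformal infinity.
\end{abstract}


\maketitle

\section{Introduction}

A conformally compact manifold $(M,g)$ of dimension $n+1\ge 3$ induces a
conformal class $[\gamma]$ on its boundary at infinity $\partial M$. When $g$
is Einstein, the sign of the Yamabe invariant $\Y(\partial M,[\gamma])$ has
strong effects on the interior. If it is non-negative, then the spectrum of the
Laplacian starts at $n^2/4$, by a theorem of J. Lee \cite{L}, and $\partial M$
is connected, by the work of E. Witten and S.-T. Yau \cite{WY} and of M. Cai
and G. Galloway \cite{CG}. Lee asked for a property of $(M,g)$ equivalent to
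$\Y(\partial M,[\gamma])\ge 0$. O. Hijazi, S. Montiel and S. Raulot found one in
the Cheeger constant
$$
\Ch(M,g)=\inf_\Omega\frac{A(\partial\Omega)}{V(\Omega)},
$$
where $\Omega$ runs over the smooth compact domains of $M$, and $A$ and $V$
stand for area and volume. Their result is the following (the terminology is
recalled in Section \ref{S2}).

\begin{theoremNN}[{\cite[Theorem 6]{HMR}}]
Let $(M,g)$ be a conformally compact manifold of dimension $n+1\ge3$ and of
order $C^{m,\alpha}$, with $m\ge 3$ and $0<\alpha<1$. If it is asymptotically
locally hyperbolic, then $\Ch(M,g)\le n$. If, for a defining function $r$,
\begin{equation}\label{hyp}
\Ric_g+ng\ge 0,\qquad R_g+n(n+1)=o(r^2),
\end{equation}
then
$$
\Ch(M,g)=n\quad\Longleftrightarrow\quad\Y(\partial M,[\gamma])\ge 0,
$$
and $\partial M$ is connected whenever these two conditions hold.
\end{theoremNN}

The proof in \cite{HMR} has three separate parts. The upper bounds come from
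expansions of area and volume in a geodesic defining function, with a special
treatment of $n=2$. Connectedness comes from the solution of the Yamabe problem
and two theorems of A. Kasue \cite{Ka}. The lower bound comes from Lee's
solution of $\Delta u=(n+1)u$ on the whole of $M$ and from his analysis of
$|\nabla u|^2-u^2$ at infinity, followed by G. Carron's remark \cite{FR} that
one can integrate $\Delta\log u$. Two other methods are known. For Einstein
metrics, X. Wang \cite{W} obtained the lower bound by geometric measure theory.
One may also use the distance to the level sets of a geodesic defining
function, as in \cite{CG} for connectedness and in X. Jin's paper \cite{J} for
eigenvalue bounds. This calls for Riccati comparison and for a treatment of the
cut locus.

In this note we keep Lee's equation, but we solve it only on compact domains,
with locally constant boundary values. The boundary behavior of
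$|\nabla u|^2-u^2$ is then governed by the mean curvature alone (Lemma
\ref{gradient}). We prescribe a large value near one component of $\partial M$
and the value $0$ near the others, and the resulting estimate gives at once the
lower bound and connectedness. The mean curvature is read off the Gauss
equation, with no normalization of the defining function, and the upper bounds
follow from it by one integration. In this way we need no geodesic defining
function, no asymptotic analysis of an equation on $M$, no comparison or
splitting theorem, and no solution of the Yamabe problem. The only analysis
involved is linear elliptic theory on compact manifolds.

Several ingredients are borrowed. The subharmonicity of $|\nabla u|^2-u^2$ is
used in \cite{L}, and the passage to a logarithm is Carron's. The boundary
argument of Lemma \ref{gradient} is that of the $P$-function method of
L. Payne (see \cite{Sp}, and \cite{CV} for the same function in space forms).
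The Gauss equation is used in \cite{CG}, for a geodesic defining function, to
bound the mean curvature from below. The observation that an error $o(r^2)$ in
that bound is harmless is also from \cite{CG}. The divergence of $A-nV$ in the
negative case goes back to the physics literature (see \cite{WY,FR}). What we
contribute is the truncated Dirichlet problem and the short proof to which it
leads.

\section{Conformally compact manifolds and their level sets}\label{S2}

Throughout, $M$ is the interior of a compact connected manifold $\oM$ with
non-empty boundary $\partial M$, of dimension $n+1\ge3$, and $g$ is a smooth
metric on $M$. A \emph{defining function} is a $C^1$ function on $\oM$ which is
positive on $M$ and vanishes on $\partial M$, with non-zero differential there.
The quotient of two such functions is bounded, so (\ref{hyp}) does not depend
on the choice of $r$. We fix a smooth defining function $\rho$ and assume that
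$(M,g)$ is \emph{conformally compact of order} $C^{3,\alpha}$, that is,
$\rho^2g$ extends to a $C^{3,\alpha}$ metric on $\oM$. This covers all
$m\ge3$.

We shall use the defining functions $r=\psi\rho$, with
$\psi\in C^{3,\alpha}(\oM)$ positive. We write $\og=r^2g$ and let $\gamma$ be
the metric induced by $\og$ on $\partial M$. Every $C^{3,\alpha}$ metric in the
\emph{conformal infinity} $[\gamma]$ arises in this way. Bars refer to $\og$,
and $\Delta={\rm div}\,\nabla$. The Ricci tensors of $g$ and $\og$ are related
by (see \cite[Theorem 1.159]{Be})
\begin{equation}\label{ricci}
\Ric_g=\Ric_{\og}+\frac{n-1}{r}\,\overline\nabla^2r
+\Big(\frac{\overline\Delta r}{r}-\frac{n|dr|^2_{\og}}{r^2}\Big)\og .
\end{equation}
The manifold is \emph{asymptotically locally hyperbolic} (ALH) if
$|dr|_{\og}=1$ on $\partial M$, and then $|dr|_{\og}=1+O(r)$. The trace of
(\ref{ricci}) gives $R_g=-n(n+1)|dr|_{\og}^2+O(r)$, so (\ref{hyp}) implies that
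$(M,g)$ is ALH.

The Yamabe invariant $\Y$ of a conformal class is the infimum of the total
scalar curvature over its metrics of volume one. Thus $\Y<0$ if and only if
some metric in the class has negative total scalar curvature. We need only the
following classical fact about it (see \cite{KW}).

\begin{lemma}\label{sign}
Let $\Sigma$ be a component of $\partial M$. One can choose $r$ so that
$R_\gamma\ge0$ on $\Sigma$ if $\Y(\Sigma,[\gamma])\ge0$, and $R_\gamma<0$ on
$\Sigma$ if $\Y(\Sigma,[\gamma])<0$.
\end{lemma}

\pf
For $n\ge3$, let $\lambda$ be the first eigenvalue of
$L=-\frac{4(n-1)}{n-2}\Delta_\gamma+R_\gamma$ on $\Sigma$. For any $\phi>0$,
the total scalar curvature of $\phi^{4/(n-2)}\gamma$ is $\int\phi L\phi$, so
$\lambda<0$ if and only if $\Y<0$. If $\phi$ is a positive first
eigenfunction, this metric has scalar curvature $\lambda\phi^{-4/(n-2)}$. For
$n=2$, let $\lambda$ be the average of $R_\gamma$, which has the sign of $\Y$
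by the Gauss--Bonnet formula, and solve $2\Delta_\gamma w=R_\gamma-\lambda$.
Then $e^{2w}\gamma$ has scalar curvature $\lambda e^{-2w}$. As
$R_\gamma\in C^{1,\alpha}$, both $\phi$ and $w$ are of class $C^{3,\alpha}$.
\qed

For small $\tau>0$, the set $\{r\le\tau\}$ is a disjoint union of collars
$[0,\tau]\times\Sigma$, one for each component $\Sigma$ of $\partial M$, with
$r$ as first coordinate. We put $\Sigma_t=\{t\}\times\Sigma$ and denote by
$\nu=-\nabla r/|\nabla r|_g$ the unit normal to these hypersurfaces which
points to infinity. Their shape operator in $(M,g)$ is $S=\nabla\nu$, and their
mean curvature is $H=\frac1n\,{\rm tr}\,S=\frac1n\,{\rm div}\,\nu$. We regard
$R_\gamma$ as a function on the collars, independent of $r$.

\begin{proposition}\label{mean}
If $(M,g)$ is ALH, then $H=1+O(r)$. If (\ref{hyp}) holds, then, uniformly as
$r\to0$,
\begin{equation}\label{H}
H^2=1+\frac{R_\gamma}{n(n-1)}\,r^2+o(r^2).
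\end{equation}
\end{proposition}

\pf
The rule for the conformal change of a shape operator reads
\begin{equation}\label{shape}
S=|dr|_{\og}\,{\rm Id}
-\frac{r}{|dr|_{\og}}\,\overline\nabla^2r\big|_{T\Sigma_t},
\end{equation}
where the Hessian is made into an endomorphism by means of $\og$. This gives
the first assertion.

Assume (\ref{hyp}). The tensor $E=\Ric_g+ng$ is non-negative and its trace is
$o(r^2)$, so $|E|_g=o(r^2)$, that is, $|E|_{\og}=o(1)$. The trace-free part of
(\ref{ricci}) now shows that the trace-free part of $\overline\nabla^2r$ is
$O(r)$. By (\ref{shape}), the trace-free part of $S$ is $O(r^2)$, and so
$|S|^2=nH^2+O(r^4)$. By the Gauss equation, the scalar curvature of
$\Sigma_t\subset(M,g)$ is
$$
R_g-2\Ric_g(\nu,\nu)+n^2H^2-|S|^2=n(n-1)(H^2-1)+o(t^2).
$$
On the other hand, the metric of $\Sigma_t$ is $t^{-2}\og_{|\Sigma_t}$, and
$\og_{|\Sigma_t}\to\gamma$ in $C^2$ as $t\to0$. Hence the same scalar curvature
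equals $t^2R_\gamma+o(t^2)$.
\qed

\section{Upper bounds for the Cheeger constant}

Both upper bounds are obtained by testing the Cheeger constant on a piece of a
collar.

\begin{proposition}\label{upper}
If $(M,g)$ is ALH, then $\Ch(M,g)\le n$. If (\ref{hyp}) holds and some
component of $\partial M$ has negative Yamabe invariant, then $\Ch(M,g)<n$.
\end{proposition}

\pf
Take $r$ smooth, let $\Sigma$ be a component of $\partial M$ and put
$\Omega_t=[t,\tau]\times\Sigma$. The divergence theorem for $\nu$ gives
$A(\Sigma_t)-A(\Sigma_\tau)=n\int_{\Omega_t}H\,dv_g$, that is,
\begin{equation}\label{deficit}
A(\partial\Omega_t)-nV(\Omega_t)=2A(\Sigma_\tau)+n\int_{\Omega_t}(H-1)\,dv_g .
\end{equation}
On the collar, $dv_g$ lies between two positive multiples of
$r^{-n-1}dr\,dv_\gamma$. Therefore $V(\Omega_t)$ is comparable to $t^{-n}$ as
$t\to0$, while the right-hand side of (\ref{deficit}) is $O(t^{1-n})$ because
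$H=1+O(r)$. So $A(\partial\Omega_t)/V(\Omega_t)\to n$, and $\Ch(M,g)\le n$.

Suppose now that (\ref{hyp}) holds and $\Y(\Sigma,[\gamma])<0$. By Lemma
\ref{sign} we may take $R_\gamma<0$ on $\Sigma$. This condition survives a
$C^2$-small change of $\psi$, so $r$ can still be taken smooth. By (\ref{H}),
if $\tau$ is small, then $H-1\le-cr^2$ on the collar for some $c>0$. Since
$\int_0^\tau r^{1-n}dr=\infty$ for $n\ge2$, the right-hand side of
(\ref{deficit}) tends to $-\infty$. Hence $A(\partial\Omega_t)<nV(\Omega_t)$
for small $t$.
\qed

\section{The lower bound and the Yamabe type of $(\partial M,[\gamma])$}

In this section all norms and operators are those of $g$. We begin with a
gradient estimate on compact domains.

\begin{lemma}\label{gradient}
Assume $\Ric_g\ge-ng$. Let $D\subset M$ be a compact domain whose boundary is
of class $C^2$ and has mean curvature $H>0$ for the outer unit normal $\nu$. If
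$u\in C^2(D)$ satisfies $\Delta u=(n+1)u$ and is locally constant on
$\partial D$, then
$$
|\nabla u|^2-u^2\le\max_{\partial D}\,u^2\big(H^{-2}-1\big)
\qquad\hbox{on }D.
$$
\end{lemma}

\pf
Let $P=|\nabla u|^2-u^2$. In the interior $u$ is smooth, and the Bochner
formula gives
$$
\tfrac12\Delta P=|\nabla^2u|^2-(n+1)u^2+(\Ric_g+ng)(\nabla u,\nabla u)\ge0,
$$
because $|\nabla^2u|^2\ge(\Delta u)^2/(n+1)=(n+1)u^2$. So $P$ attains its
maximum at a point $p\in\partial D$, and $\partial_\nu P\ge0$ there. Write
$u_\nu=\partial_\nu u$. Along $\partial D$ we have $\nabla u=u_\nu\nu$, and
hence $(n+1)u=\Delta u=\nabla^2u(\nu,\nu)+nHu_\nu$. Thus, at $p$,
$$
0\le\tfrac12\partial_\nu P=u_\nu\big(\nabla^2u(\nu,\nu)-u\big)
=n\,u_\nu(u-Hu_\nu).
$$
It follows that $|u_\nu|\le|u|/H$ at $p$, so that $P(p)$ is at most the value
of $u^2(H^{-2}-1)$ at $p$.
\qed

We apply this lemma to solutions provided by the standard linear theory
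\cite[Chapters 6 and 8]{GT}: on a compact domain $D\subset M$ with
$C^{2,\alpha}$ boundary, the equation $\Delta u=(n+1)u$ has a unique solution
$u\in C^{2,\alpha}(D)$ with given $C^{2,\alpha}$ boundary values. By the
maximum principle, $u\ge0$ if these values are non-negative.

\begin{proposition}\label{lower}
Assume that (\ref{hyp}) holds and that some component $\Sigma$ of $\partial M$
has non-negative Yamabe invariant. Then $\partial M=\Sigma$, and
$A(\partial\Omega)\ge nV(\Omega)$ for every smooth compact domain
$\Omega\subset M$.
\end{proposition}

\pf
By Lemma \ref{sign}, choose $r$ with $R_\gamma\ge0$ on $\Sigma$. Given
$\Omega$, fix $\tau$ so small that $H>0$ on all the collars and that $\Omega$
lies in the interior of the compact connected domain $K=\{r\ge\tau\}$. Put
$\Sigma'=\partial K\setminus\Sigma_\tau$, which is empty if and only if
$\partial M=\Sigma$. For $0<t<\tau$, the domain
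$D_t=K\cup([t,\tau]\times\Sigma)$ has boundary $\Sigma_t\cup\Sigma'$, with
outer normal $\nu$. Let $u_t\ge0$ be the solution of
$$
\Delta u_t=(n+1)u_t\ \hbox{ on }D_t,\qquad
u_t=\frac1t\ \hbox{ on }\Sigma_t,\qquad u_t=0\ \hbox{ on }\Sigma'.
$$
The quantity $u_t^2(H^{-2}-1)$ vanishes on $\Sigma'$. On $\Sigma_t$ it equals
$-\frac{R_\gamma}{n(n-1)}+o(1)$, by (\ref{H}). Since $R_\gamma\ge0$, Lemma
\ref{gradient} provides numbers $\varepsilon_t>0$, tending to $0$ with $t$,
such that
$$
|\nabla u_t|^2\le u_t^2+\varepsilon_t^2\le(u_t+\varepsilon_t)^2
\qquad\hbox{on }D_t.
$$
The function $f_t=\log(u_t+\varepsilon_t)$ therefore satisfies
\begin{equation}\label{f}
|\nabla f_t|\le1,\qquad
\Delta f_t=\frac{(n+1)u_t}{u_t+\varepsilon_t}-|\nabla f_t|^2
\ge n-(n+1)\varepsilon_te^{-f_t}.
\end{equation}

Since $|\nabla r|=r|dr|_{\og}=r(1+O(r))$, a gradient line of $r$ running from
$\Sigma_\tau$ to $\Sigma_t$ has length
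$\int_t^\tau(1+O(r))\frac{dr}r=\log\frac1t+O(1)$. As $K$ is compact and
connected, each of its points is joined to $\Sigma_t$ by a path in $D_t$ of
length at most $\log\frac1t+C$, with $C$ independent of $t$. Now
$f_t\ge\log\frac1t$ on $\Sigma_t$ and $|\nabla f_t|\le1$, so
\begin{equation}\label{bound}
f_t\ge-C\qquad\hbox{on }K.
\end{equation}

Both conclusions follow. On $\Sigma'\subset K$ we have
$f_t=\log\varepsilon_t\to-\infty$, so (\ref{bound}) forces $\Sigma'$ to be
empty. Moreover, by the divergence theorem, (\ref{f}) and (\ref{bound}),
$$
A(\partial\Omega)\ge\int_\Omega\Delta f_t\,dv_g
\ge\big(n-(n+1)e^C\varepsilon_t\big)V(\Omega),
$$
and we let $t\to0$.
\qed

\noindent\textit{Proof of the Theorem.}
The inequality $\Ch(M,g)\le n$ is the first part of Proposition \ref{upper}.
Assume (\ref{hyp}), so that $(M,g)$ is ALH. If $\Y(\partial M,[\gamma])<0$,
some metric in $[\gamma]$ has negative total scalar curvature on $\partial M$,
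hence on one of its components, and Proposition \ref{upper} gives
$\Ch(M,g)<n$. If $\Y(\partial M,[\gamma])\ge0$, some component has non-negative
Yamabe invariant, for otherwise $[\gamma]$ would contain a metric with negative
total scalar curvature on every component. By Proposition \ref{lower},
$\partial M$ is then connected and $\Ch(M,g)\ge n$, so $\Ch(M,g)=n$.
\qed

\begin{remark}{\rm
Lemma \ref{gradient} is sharp. On a geodesic ball of hyperbolic space, with $s$
the distance to the center, $u=\cosh s$ makes both sides equal to $-1$.
}\end{remark}

\begin{remark}{\rm
In \cite[Corollary 4]{HMR}, the strict inequality of Proposition \ref{upper} is
obtained from the decay of the scalar curvature alone. This refinement is not
part of the Theorem, and we do not reprove it.
}\end{remark}

\section{A direct consequence}

The functions $f_t$ also give Lee's spectral bound \cite{L} and its extension
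to the $p$-Laplacian \cite[Theorem 9]{HMR}, by the usual integration by parts
(compare \cite{J}).

\begin{corollary}
If (\ref{hyp}) holds and $\Y(\partial M,[\gamma])\ge0$, then for $1<p<\infty$
and every smooth compactly supported function $v$ on $M$,
$$
\Big(\frac np\Big)^p\int_M|v|^p\,dv_g\le\int_M|\nabla v|^p\,dv_g .
$$
\end{corollary}

\pf
In the proof of Proposition \ref{lower}, take $\Omega$ containing the support
of $v$. By (\ref{f}) and (\ref{bound}),
$$
\big(n-o(1)\big)\int_M|v|^p\,dv_g\le\int_M|v|^p\Delta f_t\,dv_g
\le p\int_M|v|^{p-1}|\nabla v|\,dv_g .
$$
Let $t\to0$ and apply H\"older's inequality.
\qed

\end{document}
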